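\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}

\begin{document}

\title{On the entanglement of a Brownian gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the braid traced by $n$ independent Brownian particles on a flat torus of unit area. Its entanglement is measured by the braiding exponent $\lambda_n$, the exponential rate at which it stretches loops. We prove that this exponent has a thermodynamic limit: $\lambda_n/n$ converges to a constant $\kappa\in[\pi/2,\infty)$ that does not depend on the shape of the torus. To leading order every loop grows at the rate $\kappa n$, and a small loop does so already at times $n^{-1+\delta}$. The proof reduces the problem to last passage percolation by showing that near collisions prevent cancellation in the braid.
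\end{abstract}

\maketitle

\section{Motivation}

Consider $n$ particles diffusing independently in a periodic box. Their trajectories form a braid in space-time. A rubber band placed among the particles, and not allowed to cross them, is stretched and folded as they move. The exponential growth rate of its length is called the \emph{braiding exponent}, or the topological entropy of the random braid \cite{Thi,BT}. Our goal is to find how this rate behaves when the number of particles is large. We show (Theorem~\ref{thm:main}) that it is asymptotically a universal constant times the diffusivity times the density.

The study of Brownian entanglement began with winding angles \cite{Spi,PY}, which do not record the order of the windings. Non-Abelian results mostly concern one particle among fixed obstacles. Gruet \cite{Gru} treated the thrice-punctured sphere. Bonner, Thiffeault and Valk\'o \cite{BTV} proved a law of large numbers and a central limit theorem for the word length in a model of a particle passing through small windows in a wall. In a polymer bundle or a stirred suspension, however, the obstacles are the other strands, and there are many of them.

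The braiding exponent is the usual observable in that situation. It comes from the theory of fluid stirring \cite{BAS} and is routinely computed from trajectory data \cite{Thi,BT,Etec}. Puckett, Lechenault, Daniels and Thiffeault \cite{PLDT} found it to be proportional to the number of strands in experiments on diffusing grains. Lester, Trefry and Metcalfe \cite{LTM} observed numerically that normalized exponents of several discrete models converge as the system grows, and proposed a universal link between stirring and dispersion. On the rigorous side, random walks on the mapping class group of a fixed surface are well understood \cite{Kar,Hor,DH}, but these results do not control the exponent as the surface varies. Vershik, Nechaev and Bikbov \cite{VNB} bounded the word-length drift of simple random walk on braid groups with many strands. For Brownian particles we know of no earlier proof of the order of magnitude of $\lambda_n$, or of the existence of a limit.

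Scaling suggests the order $n$, since a particle changes neighbors in time $1/n$. There are two obstacles to a proof. Time goes to infinity first, so a loop can exploit rare regions of fast stirring wherever they occur. Also, stretching can be undone later. Products of \emph{positive} local random matrices correspond to directed polymers \cite{EW}, but braids have no such positivity. We recover a substitute from near collisions: two particles that pass very close to each other wind a large random number of times, and such twists are unlikely to cancel.

Sections~\ref{sec:prelim} and \ref{sec:main} give the setting and the results, and Section~\ref{sec:ex} gives some examples. In Section~\ref{sec:outline} we state the main steps and deduce the theorems from them. The steps are proved in Section~\ref{sec:proofs} and Appendix~\ref{sec:app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Loops in a moving punctured torus}

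Let $\Gamma\subset\C$ be a lattice of covolume $1$, and let $\T_L=\C/L\Gamma$, with distance $d$ and discs $B(x,r)$. A \emph{gas} $X=(X_1,\dots,X_n)$ consists of $n\ge3$ independent standard Brownian motions on $\T_L$ with uniform starting points. Almost surely they never meet. The gas is \emph{normalized} if its density $\varrho=n/L^2$ lies in $[1/2,2]$. The letters $C,c$ denote positive constants that may depend on $\Gamma$, but not on $n$ or $L$.

Let $\Sigma_t=\T_L\setminus\{X_1(t),\dots,X_n(t)\}$. A \emph{loop} is an isotopy class of simple closed curves in $\Sigma_t$ that do not bound a disc containing at most one particle. An \emph{arc} is an isotopy class of essential simple paths with both ends at particles. There is an isotopy $\phi_t$ of $\T_L$ with $\phi_0=\mathrm{id}$ and $\phi_t(X_a(0))=X_a(t)$ for all $a$. We use it to identify the loops and arcs of all the surfaces $\Sigma_t$; the identification does not depend on the choice of $\phi$. The geometric intersection number $i(\cdot,\cdot)$ thus makes sense for objects specified at different times.

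A \emph{segment at time $t$} is an arc that is straight in $\Sigma_t$. If an arc $\sigma$ has distinct endpoints, then $\hat\sigma$ denotes the loop bounding a thin neighborhood of it. Let $\cE_t$ be the set of $3n$ edges of the Delaunay triangulation at time $t$, with ties broken measurably. For a loop or an arc $F$ put
\[
 |F|_t=\sum_{e\in\cE_t}i(F,e).
\]
For a loop this is a positive integer. It is a word length in which the edges play the part of the windows of \cite{BTV}. Counts of this kind are used in computations \cite{Etec}.

We use the following standard facts (see \cite{FM} for background). Here $F,G$ are loops, $e$ is an arc, and $\sigma,\sigma'$ are arcs with distinct endpoints.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} $i(F,\hat\sigma)=2i(F,\sigma)$ and $i(e,\sigma)\le i(e,\hat\sigma)$. If $\sigma$ is a segment at time $t$ lying in an embedded round disc, then $|\hat\sigma|_t\le Cn$.
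\item\label{T2} If $\sigma$ and $\sigma'$ share exactly one endpoint, then $i(\hat\sigma,\hat\sigma')>0$.
\item\label{T3} Forgetting particles does not increase intersection numbers of closed curves.
\item\label{T4} $i(F,G)\le|F|_t|G|_t$ and $i(F,e)\le|F|_t(1+|e|_t)$. Moreover, some triangle at time $t$ has sides $e',e''$, possibly equal, with $i(F,G)\le5n\,i(F,e')\,i(G,e'')$.
\end{enumerate}
Fact \ref{T2} holds because disjoint curves bound nested or disjoint discs. For \ref{T4}, make each of the $2n$ triangles an ideal hyperbolic triangle and glue without shear. In the resulting \emph{hyperbolic metric at time $t$}, geodesics realize all intersection numbers, and two geodesic pieces in one triangle cross at most once.

\subsection{The braiding exponent}

Define
\[
 D(s,t)=\sup_F\log\frac{|F|_t}{|F|_s},\qquad D^*=\sup_{s,t\in[0,1]}|D(s,t)|,
\]
where $F$ runs over all loops. The process $D$ is stationary and subadditive. Testing it on a short closed Euclidean geodesic gives $D(s,t)\ge-\log(Cn)$. The next lemma is proved in Appendix~\ref{sec:app}.

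\begin{lemma}\label{lem:apriori}
There is $C_1$ such that, for every normalized gas and every integer $u\ge C_1\log n$, the following holds with probability at least $1-e^{-u}$. We have $D^*\le u^{18}$, and $\phi$ can be chosen so that each path $(\phi_t(x))_{t\in[0,1]}$, lifted to the plane, has diameter at most $u^7$.
\end{lemma}

In particular $\|D^*\|_2\le C(\log n)^{18}$. By Kingman's theorem and Brownian scaling, there is a constant $\lambda_n=\lambda_n(\Gamma)$ such that on $\T_L$
\begin{equation}\label{eq:kingman}
 \frac{\lambda_n}{L^2}=\lim_{t\to\infty}\frac{D(0,t)}t=\inf_{t>0}\frac{E\,D(0,t)}t\quad\text{a.s.},
 \qquad 0\le\frac{\lambda_n}n\le C(\log n)^{18}.
\end{equation}
This is the braiding exponent. For a periodic motion, the same limit is the topological entropy of the braid per unit time.

\section{Statement of main result}\label{sec:main}

In this section $L=1$.

\begin{theorem}\label{thm:main}
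There is a constant $\kappa\in[\pi/2,\infty)$ such that, for every lattice $\Gamma$ of covolume $1$,
\[
 \lim_{n\to\infty}\frac{\lambda_n(\Gamma)}n=\kappa .
\]
Moreover, there are deterministic $\delta_n=\delta_n(\Gamma)\to0$ such that, almost surely, every loop $F$ satisfies
\[
 (\kappa-\delta_n)n\le\liminf_{t\to\infty}\frac{\log|F|_t}t\le\limsup_{t\to\infty}\frac{\log|F|_t}t\le(\kappa+\delta_n)n .
\]
\end{theorem}

The constant $\kappa$ is a bulk quantity, and it can be seen long before a loop has explored the box. Let $F_*=\hat\sigma$, where $\sigma$ is the shortest segment at time $0$ between the two particles nearest to the origin.

\begin{theorem}\label{thm:finite}
Let $\delta>0$, and let $t_n$ be any sequence with $t_n\ge n^{-1+\delta}$. Then
\[
 \frac{\log|F_*|_{t_n}}{n\,t_n}\longrightarrow\kappa\quad\text{in }L^1\text{ as }n\to\infty .
\]
\end{theorem}

The bound $\kappa\ge\pi/2$ comes from an inequality valid for every $n$.

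\begin{proposition}\label{prop:explicit}
For all $n\ge3$ and all $\Gamma$, we have $\lambda_n\ge\pi\frac{n-1}n\lfloor\frac{n-1}2\rfloor$.
\end{proposition}

\begin{remark}
We do not determine the value of $\kappa$. We also do not treat reflecting walls, as in \cite{BTV}. The fastest-growing part of a loop could conceivably stay near a wall, and our argument does not exclude this.
\end{remark}

\section{Examples}\label{sec:ex}

\subsection{Physical units}
Let the particles have generator $\nu\Delta$ in a periodic box of area $A$ and fixed shape. By scaling, the exponent is
\[
 2\nu\lambda_n/A=(2\kappa+o(1))\,\nu\varrho,\qquad \varrho=n/A .
\]
At fixed density it therefore has a finite limit as the box grows, and this limit is at least $\pi\nu\varrho$.

\subsection{Incomplete data}
Suppose that only a fixed fraction $q$ of the particles, chosen in advance, is tracked. These form a gas themselves, so the measured exponent is $(q+o(1))\lambda_n$. For Brownian particles, this is the extensivity tested experimentally in \cite{PLDT}.

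\subsection{Few particles}
Proposition~\ref{prop:explicit} gives $\lambda_3\ge2\pi/3$ and $\lambda_5\ge8\pi/5$ on every torus of unit area, however thin.

\section{Outline of proof}\label{sec:outline}

Unless stated otherwise, gases are now normalized and $L$ is large. We fix arbitrary $\theta>0$ and $p<\infty$, on which constants may depend. A quantity is \emph{negligible} if it is $O(L^{-A})$ for every $A$, uniformly in the other parameters. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability. We write $Y\preceq Y'$ if $P(Y\ge y)\le P(Y'\ge y)$ up to a negligible error, uniformly in $y$. The tori that we compare will have polynomially related sizes, so these notions agree for them.

Put $u=\lceil\log^2L\rceil$ and $V=u^{19}$. Note that $V$ grows more slowly than any power of $L$. Let $\Omega_0$ be the event that, for all times up to a fixed power of $L$:
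\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} $|D(s,t)|\le V(1+|t-s|)$;
\item\label{G2} the lifted isotopy moves each point by at most $V(1+|t-s|)$ between times $s$ and $t$;
\item\label{G3} at integer times each disc of radius $V/2$ contains a particle, so that Delaunay triangles have diameter at most $V$.
\end{enumerate}
By Lemma~\ref{lem:apriori} and a union bound, $\Omega_0$ holds w.o.p.

We compare the gas with a last passage model in the plane. For a large integer $S$, always write
\[
 r=\lfloor S^{1/8}\rfloor,\qquad\varepsilon=r^{-1/4}.
\]
A \emph{block} is a family $\omega$ of paths $[0,S]\to\C$ with a locally finite set of starting points. Given $x,y\in\C$, keep only the paths starting in $B(x,S^2)$, and regard them as moving punctures in the plane. Define
\[
 Z(\omega;x,y)=\max i(\hat\sigma,\hat\sigma'),
\]
where $\sigma\subset B(x,r^2)$ is a segment at time $0$ and $\sigma'\subset B(y,r^2)$ is a segment at time $S$. Set $Z=0$ if there are no such segments, or if $|x-y|>S^{3/2}$. For degenerate blocks, with collisions or collinear endpoints, take the maximum over nondegenerate subfamilies. By \ref{T3}, $Z$ is increasing in $\omega$.

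A \emph{Poisson block} consists of independent Brownian paths started from a homogeneous Poisson process. For independent Poisson blocks $\omega_1,\dots,\omega_m$ of intensity $1$, let
\begin{equation}\label{eq:W}
 W(S,m,R)=\max\Big\{\sum_{k=1}^m\log Z(\omega_k;x_{k-1},x_k):\ x_0,\dots,x_m\in\Z^2,\ |x_0|\le R\Big\},
\end{equation}
with $\log0=-\infty$. This variable does not refer to any torus. It bounds from above the growth in a slightly more dilute gas.

\begin{proposition}\label{prop:upper}
Suppose that $L^\theta\le S\le L^{1/4}$, $m\le L^p$ and $\varrho\le1-\varepsilon$. With $t=m(S+r)$,
\[
 D(0,t)-mr^2\preceq W(S,m,n),\qquad \log|F_*|_t-mr^2\preceq W(S,m,r^2).
\]
\end{proposition}

For the converse we must exclude cancellation. Define the mass of a loop near $x$ by
\[
 \mu_t(F;x,R)=\max\{i(F,\hat\sigma):\ \sigma\subset B(x,R)\text{ a segment at time }t\},
\]
with $\max\emptyset=0$. The following gluing estimate is the central step of the proof.

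\begin{proposition}\label{prop:glue}
Let $R\in[L^\theta,L^{1/4}]$ and $s\in[0,L^p]$ be integers, and let $t=s+R^3$. Suppose that the point $x$ and the loop $F$, viewed in $\Sigma_s$, are functions of the motion up to time $s$. Suppose that the loop $G$, viewed in $\Sigma_t$, is a function of the motion from time $t$ on. Then w.o.p.
\[
 i(F,G)\ge e^{-R}\,\mu_s(F;x,R)\,\mu_t(G;x,R).
\]
\end{proposition}

It implies that every loop in a slightly denser gas grows at least as fast as $W$. For an initial configuration $\mathbf x$ let
\[
 \psi_T(\mathbf x)=\inf_FE_{\mathbf x}\log\frac{|F|_T}{|F|_0}.
\]

\begin{proposition}\label{prop:lower}
Suppose that $S\ge L^\theta$, $mS^2\le L^{1/2}$ and $\varrho\ge1+\varepsilon$, and let $R\in[r^2,L^{1/5}]$ be an integer. Put $T=8R^3+mS+(m-1)r^6$. If $Y\preceq W(S,m,R)$ and $\|Y\|_2\le L^p$, then
\[
 E\big(EY-2R-2mr^2-\psi_T(X(0))\big)^+\le1 .
\]
\end{proposition}

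Together, these bounds show that $\lambda_n/n$ is almost increasing. A renormalization argument supplies the last ingredient.

\begin{proposition}\label{prop:bounded}
We have $\liminf_{n\to\infty}\lambda_n/n<\infty$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T$ be a positive integer and let $F$ be a loop chosen as a function of $X(0)$. By the Markov property,
\begin{equation}\label{eq:mart}
 \log|F|_{kT}\ge\sum_{l=0}^{k-1}\psi_T(X(lT))+N_k,
\end{equation}
where $N$ is a martingale started at $0$ whose increments have $L^2$ norm at most $CVT$. There are countably many loops. The ergodic theorem, the martingale law of large numbers and the integrability of $D^*$ therefore show that, almost surely, all loops satisfy
\begin{equation}\label{eq:sandwich}
 \frac{E\psi_T(X(0))}T\le\liminf_{t\to\infty}\frac{\log|F|_t}t\le\limsup_{t\to\infty}\frac{\log|F|_t}t\le\frac{\lambda_n}{L^2}.
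\end{equation}

Now take two lattices $\Gamma,\Gamma'$, a large $n$, and $n'\in[n^{20},n^p]$. Set
\begin{equation}\label{eq:par}
 S=\lfloor n^{1/10}\rfloor,\qquad m=n^4,\qquad R=n .
\end{equation}
Scale the gas $(\Gamma,n)$ to density $1-\varepsilon$ and the gas $(\Gamma',n')$ to density $1+\varepsilon$. Write $a=\lambda_n(\Gamma)/n$. In the first gas let $Y=D(0,t)-mr^2$, where $t=m(S+r)$. Then $Y\preceq W(S,m,R)$ by Proposition~\ref{prop:upper}, and $EY\ge(1-\varepsilon)at-mr^2$ by \eqref{eq:kingman}.

Apply Proposition~\ref{prop:lower} to the second gas with this $Y$. We have $T=t(1+O(r^{-2}))$, $2R+3mr^2=O(tr^{-6})$, $\varepsilon=O(n^{-1/320})$ and $a\le C(\log n)^{18}$. Hence, in the second gas,
\begin{equation}\label{eq:key}
 E\big((a-n^{-1/400})T-\psi_T(X(0))\big)^+\le1 .
\end{equation}
Use \eqref{eq:sandwich} and return to the torus of unit area. Almost surely, every loop of the second gas satisfies
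\begin{equation}\label{eq:mono}
 \frac{\lambda_{n'}(\Gamma')}{n'}\ge\liminf_{t\to\infty}\frac{\log|F|_t}{n't}\ge\frac{\lambda_n(\Gamma)}n-2n^{-1/400}.
\end{equation}
Take $p=400$ and iterate along $n,n^{20},n^{400},\dots$. This proves \eqref{eq:mono} for all $n'\ge n^{20}$, with $3$ in place of $2$. Letting $n'\to\infty$ and then $n\to\infty$ gives
\[
 \liminf_{n'\to\infty}\lambda_{n'}(\Gamma')/n'\ge\limsup_{n\to\infty}\lambda_n(\Gamma)/n .
\]
The lattices were arbitrary, so there is a common limit $\kappa$. It is finite by Proposition~\ref{prop:bounded} and at least $\pi/2$ by Proposition~\ref{prop:explicit}. The statement about individual loops follows from \eqref{eq:sandwich} and \eqref{eq:mono}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
We may assume $\delta\le1$. Let $\Lambda_n=\log|F_*|_{t_n}/(nt_n)$. It suffices to show that $E(\kappa-\Lambda_n)^+\to0$ and $\limsup E\Lambda_n\le\kappa$.

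Apply \eqref{eq:key} with $(\lfloor n^{\delta/20}\rfloor,n)$ in place of $(n,n')$. The time $t_n$ is rescaled to $\tau\sim nt_n\ge n^\delta$, while $T\le n^{\delta/4}$. Take $k=\lfloor\tau/T\rfloor$ in \eqref{eq:mart}. The martingale and the leftover time contribute $O(V\sqrt{T\tau})=o(\tau)$ in $L^1$. This proves the first claim.

For the second, apply Proposition~\ref{prop:lower} to a gas of $n^{30}$ particles with density $1+\varepsilon$. By \eqref{eq:sandwich} and Theorem~\ref{thm:main}, whenever its hypotheses hold we get
\begin{equation}\label{eq:EY}
 EY\le(\kappa+o(1))T+2R+2mr^2+1 .
\end{equation}
Scale the gas of $n$ particles to density $1-\varepsilon$, and again let $\tau\sim nt_n$ be the rescaled time. If $nt_n\ge n^5$, use the parameters \eqref{eq:par}. Then \eqref{eq:EY} gives $ED(0,t)\le(\kappa+o(1))t$ for some $t\le2n^{4.1}$, and the claim follows by subadditivity. If $nt_n<n^5$, take $S=\lfloor n^{\delta/10}\rfloor$, $m=\lfloor\tau/(S+r)\rfloor$ and $R=r^2$, and apply \eqref{eq:EY} to the second variable in Proposition~\ref{prop:upper}. In both cases the leftover time contributes $o(\tau)$.
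\end{proof}

\section{Proofs of the main steps}\label{sec:proofs}

\subsection{Three lemmas on locality}

\begin{lemma}\label{lem:transport}
On $\Omega_0$, let $s,t$ be integer times and $\ell=V(1+|t-s|)$. Let $\sigma$ be a segment at time $s$ in an embedded round disc, and suppose that $i(F,\hat\sigma)>0$. Then some $e\in\cE_t$ within distance $C\ell$ of $\sigma$ satisfies $i(F,\hat\sigma)\le e^{C\ell}\,i(F,e)$.
\end{lemma}

\begin{proof}
By \ref{T4}, $i(F,\hat\sigma)\le5n\,i(F,e)\,i(\hat\sigma,e')$ for two sides $e,e'$ of a triangle at time $t$. The last factor is at most $Cne^\ell$ by \ref{T1} and \ref{G1}. It is positive, so \ref{G2} and \ref{G3} locate $e$.
\end{proof}

The paths of a gas during an integer interval $[s,s+S]$, lifted periodically to the plane, form a block. We call it a \emph{gas block}.

\begin{lemma}\label{lem:local}
Let $L^\theta\le S\le L^{1/4}$ and $|x-y|\le S^{3/2}$, and let $\omega$ be a gas block. On $\Omega_0$, the intersection numbers defining $Z(\omega;x,y)$ equal those computed on the torus with all particles present.
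\end{lemma}

\begin{proof}
By \ref{G2}, the disc $B(y,r^2+1)$, carried back to the start of the block, lies in $B(x,S^2)$. So both curves lie in this larger disc. It embeds in the torus, and no particle in it has been discarded. A bigon bounded by the two curves, in the plane or in the torus, lies in this disc. Now apply the bigon criterion.
\end{proof}

\begin{lemma}\label{lem:sprinkle}
Let $L^\theta\le S\le L^{1/4}$ and $m\le L^p$. Consider $m$ successive gas blocks, each preceded by a gap of length at least $r$. Suppose that $\varrho'\ge\varrho+\varepsilon$ (respectively, $0<\varrho'\le\varrho-\varepsilon$). One can couple the gas with $m$ independent Poisson blocks of intensity $\varrho'$ on $\T_L$, independent of $X(0)$, so that w.o.p.\ each gas block is contained in (respectively, contains) its Poisson block.
\end{lemma}

\begin{proof}
We use the soft local times of Popov and Teixeira \cite[Section 4]{PT}. Given probability densities $g_1,\dots,g_n$ on $\T_L$, their construction provides a unit Poisson process $\Pi$ on $\T_L\times[0,\infty)$, independent points with these densities, and independent standard exponential variables $\xi_a$. The points are exactly the projections of the points of $\Pi$ on or below the graph of $g=\sum_a\xi_ag_a$.

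Condition on everything constructed up to the start of a gap, and let $g_a$ be the density of the position of particle $a$ at its end. Unconditionally, $g(y)$ is a sum of i.i.d.\ terms and has mean $\varrho$. Since $g_a\le C/r$, we have $E(\xi_ag_a(y))^k\le k!\,(C/r)^{k-1}L^{-2}$. Bernstein's inequality gives
\[
 P(|g(y)-\varrho|>\varepsilon/2)\le2e^{-c\sqrt r}.
\]
Also $|\nabla g|\le C\sum\xi_a\le L^3$ w.o.p. A union bound over a net of mesh $L^{-5}$ gives $\sup|g-\varrho|\le\varepsilon$ w.o.p.

Start the Poisson block from the points of $\Pi$ below height $\varrho'$. Those that are particles follow the particles, and the others follow new Brownian paths. The conditional law of this block does not depend on the past, which gives the required independence.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:upper}}

Let $t_k=k(S+r)$, and let $\omega_k$ be the gas block on $[t_k-S,t_k]$. Work on $\Omega_0$ and take any loop $F$. Choose $e_m\in\cE_{t_m}$ with $|F|_{t_m}\le3n\,i(F,e_m)$. We construct edges $e_k\in\cE_{t_k}$ backwards. Given $e_k$, fact \ref{T4} provides two sides $e',e''$ of a triangle at time $t_k-S$ with
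\[
 0<i(F,e_k)\le i(F,\hat e_k)\le5n\,i(F,e')\,i(\hat e_k,e'').
\]
By \ref{G2}, $e''$ is within distance $CVS$ of $e_k$. Lemma~\ref{lem:transport} gives $e_{k-1}$ within distance $CVr$ of $e'$, with $i(F,e')\le e^{CVr}i(F,e_{k-1})$.

Lift these edges successively to the plane, starting with a lift of $e_0$ closest to the origin. Let $x_k\in\Z^2$ be within distance $1$ of the lift of $e_k$. Then $e''\subset B(x_{k-1},r^2)$, $e_k\subset B(x_k,r^2)$ and $|x_k-x_{k-1}|\le S^{3/2}$. Lemma~\ref{lem:local} gives
\begin{equation}\label{eq:cut}
 \log\frac{|F|_{t_m}}{|F|_0}\le\frac{mr^2}2+\sum_{k=1}^m\log Z(\omega_k;x_{k-1},x_k).
\end{equation}
Here $|x_0|\le CL\le n$. If $F=F_*$, then $|x_0|\le r^2$ because $e_0$ meets $F_*$, and $\log|F_*|_0\le r^2/2$. So far we have not used the assumption $\varrho\le1-\varepsilon$.

By Lemma~\ref{lem:sprinkle}, we may replace the $\omega_k$ in \eqref{eq:cut} by periodic lifts of independent Poisson blocks of intensity $1$. It remains to show that the maximum in \eqref{eq:W} increases stochastically when the periodicity is removed. We adapt a comparison from percolation theory; see McDiarmid \cite{McD}, and also \cite{BS}.

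Divide a fundamental domain into finitely many cells of diameter at most $1$. Take one index $k$ and one cell at a time. The paths of $\omega_k$ starting in the translates of this cell by $v\in L\Gamma$ are copies of a single Poisson process $\zeta$. Replace them by independent copies $\zeta_v$.

Each sum in \eqref{eq:W} uses $\omega_k$ only through paths starting in one disc of radius $S^2\le L^{1/2}$. This disc meets at most one translate of the cell. Conditionally on all other data, the maximum therefore has the form $\max_vf_v(\zeta)$ before the replacement and $\max_vf_v(\zeta_v)$ after it, for finitely many increasing functions $f_v$. By Harris' inequality, decreasing events of a Poisson process are positively correlated \cite[Theorem 20.4]{LP}. Thus
\[
 P\big(\max_vf_v(\zeta)<y\big)\ge\prod_vP(f_v(\zeta)<y)=P\big(\max_vf_v(\zeta_v)<y\big).
\]
After all the replacements we have independent Poisson blocks in the plane. \qed

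\subsection{Proof of Proposition~\ref{prop:bounded}}

Choose a large integer $S_0$. Put $S_{k+1}=S_k(S_k+r_k)$ and $L_k=S_k^{10}$, where $r_k,\varepsilon_k$ correspond to $S_k$. The $k$th gas has $n_k$ particles on $\T_{L_k}$, where
\[
 n_0=2L_0^2,\qquad n_{k+1}=\lfloor(\varrho_k-2\varepsilon_k)L_{k+1}^2\rfloor,\qquad\varrho_k=n_k/L_k^2 .
\]
All these gases are normalized if $S_0$ is large. Write $D_k$ for the process $D$ of the $k$th gas, and let $b_k=ED_k(0,S_k)/S_k$. By \eqref{eq:kingman}, it suffices to show that $b_k$ is bounded.

Apply \eqref{eq:cut} to gas $k+1$ with $m=S=S_k$. By Lemma~\ref{lem:sprinkle}, we can enlarge its blocks to independent Poisson blocks $\omega_l$ of intensity $\varrho_k-\varepsilon_k$. Then w.o.p.
\[
 D_{k+1}(0,S_{k+1})\le Sr^2+\max_{x_0}\sum_{l=1}^SY_l(x_0),\qquad
 Y_l(x_0)=\max_{\substack{x,y\in\Z^2\\|x-x_0|\le S^{5/2}}}\log^+Z(\omega_l;x,y),
\]
where $x_0$ takes polynomially many values. For fixed $x_0$, the $Y_l(x_0)$ are i.i.d. They depend on paths starting in a disc that also embeds in $\T_{L_k}$. The other half of Lemma~\ref{lem:sprinkle}, applied to gas $k$, together with Lemma~\ref{lem:local}, \ref{T1} and \ref{T4}, gives
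\[
 Y_l(x_0)\preceq D_k(0,S)+C\log S,
\]
and the right side is nonnegative. So $Y_l(x_0)\le3VS$ w.o.p., and its truncation at this level has mean at most $Sb_k+C\log S$.

Hoeffding's inequality and a union bound over $x_0$ now give $D_{k+1}(0,S_{k+1})\le S^2b_k+S^{8/5}$ w.o.p. The exceptional event contributes negligibly to the mean, by Cauchy--Schwarz. Hence $b_{k+1}\le b_k+2S_k^{-2/5}$ for large $k$, and these errors are summable. \qed

\subsection{Proof of Proposition~\ref{prop:glue}}

We need a deterministic criterion that excludes cancellation, a supply of independent random twists, and the fact that no loop can avoid these twists.

\subsubsection*{Twisted chains}
Let $F,G$ be loops that intersect a loop $\alpha$. Consider their geodesic lifts that cross the annular cover associated with $\alpha$. The distance between two distinct such arcs is one plus their number of crossings, and $d_\alpha(F,G)$ is the diameter of this set of arcs \cite{MM}. The function $d_\alpha$ is symmetric and obeys the triangle inequality. The Dehn twist $\tau_\alpha$ satisfies
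\begin{equation}\label{eq:dehn}
 d_\alpha(F,\tau_\alpha^kF)\ge|k|-C
\end{equation}
with an absolute constant \cite[Section 2.4]{MM}. We also use Behrstock's inequality \cite{Beh}, with the constants of Leininger \cite[Lemma 2.13]{Man}: if $\alpha,\beta,F$ intersect pairwise, then
\begin{equation}\label{eq:beh}
 d_\alpha(F,\beta)\ge10\quad\Longrightarrow\quad d_\beta(F,\alpha)\le4 .
\end{equation}
It is essential that these constants do not depend on the surface.

Call a sequence of loops $(\gamma_0,\dots,\gamma_j)$ \emph{twisted} if consecutive loops intersect and $d_{\gamma_l}(\gamma_{l-1},\gamma_{l+1})\ge20$ for $0<l<j$. Iterating \eqref{eq:beh} along such chains is a familiar device \cite{CLM}. We prove the form that we need in Appendix~\ref{sec:app}.

\begin{lemma}\label{lem:chain}
A twisted chain satisfies $i(\gamma_0,\gamma_j)\ge\prod_{l=1}^ji(\gamma_{l-1},\gamma_l)$.
\end{lemma}

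\subsubsection*{Encounters}
Put
\[
 K=R^{1/8},\qquad M_0=\lceil K^7\rceil,\qquad\eta=e^{-2u},\qquad h=1/\lceil\eta^{-3}\rceil,
\]
and divide time into grid intervals of length $h$. A pair $\{a,b\}$ is \emph{isolated} in a grid interval $I$ if, at the start of $I$, its particles are within distance $3\eta$ and no other particle is within $20\eta$ of either. The pairs isolated in $I$ are disjoint. For such a pair, take nearby lifts and write $X_a-X_b=\rho e^{i\vartheta}$. We call the pair, together with $I$, an \emph{encounter} if
\[
 H:=2\int_I\rho^{-2}\,dt\ge K^2 .
\]
For an encounter $q$, let $\sigma_q$ be the short segment joining its particles at the start of $I$, and let $\alpha_q=\hat\sigma_q$. Its \emph{twist number} is the integer part of the increment of $\vartheta/2\pi$ over $I$. The next lemma is also proved in Appendix~\ref{sec:app}.

\begin{lemma}\label{lem:enc}
With overwhelming probability, the following hold at all times up to a fixed power of $L$.
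\begin{enumerate}[label=\textup{(E\arabic*)}]
\item\label{E1} In each grid interval, isolated pairs keep $\rho\le5\eta$. Their midpoints, and all the unpaired particles, move by at most $\eta$.
\item\label{E2} Let $v$ and $M\in[M_0,L]$ be integers, and suppose that $d(X_a(v),X_b(v+M))\le\sqrt M$. Then at least $K$ other particles have an encounter with $a$ in the first half of $[v,v+M]$ and with $b$ in the second half.
\item\label{E3} In each integer interval $[v,v+M_0]$, every particle has encounters with at least two different partners. The endpoints of each edge of $\cE_v$ are connected by at most four pairs having encounters in this interval.
\end{enumerate}
\end{lemma}

Let $\Omega_1$ be the event that \ref{E1}--\ref{E3} hold within the window $[s,t]$. The encounters detect every loop, in the following sense.

\begin{lemma}\label{lem:fill}
On $\Omega_0\cap\Omega_1$, let $[v,v+M_0]\subset[s,t]$ be an integer interval, and put $\ell=VM_0$. For every loop $F'$ and every $e\in\cE_v$, some encounter $q$ in this interval takes place within distance $C\ell$ of $e$ and satisfies $i(F',\alpha_q)\ge e^{-C\ell}\,i(F',e)$.
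\end{lemma}

\begin{proof}
The interval contains at most $nM_0/h\le e^V$ encounters. Represent $F'$ and their arcs $\sigma_q$ by geodesics in the hyperbolic metric at time $v$. By \ref{T1} and \ref{G1}, $|\sigma_q|_v\le e^{C\ell}$. A geodesic arc is either an edge or lies in the triangles adjacent to the edges it crosses. By \ref{G2} and \ref{G3}, $\sigma_q$ therefore stays within distance $C\ell$ of the place of its encounter.

Let $U$ be the union of these arcs, with their endpoints. By \ref{E3}, $U$ is connected and contains all the particles, and Delaunay neighbors are joined in $U$ within distance $C\ell$. Each point of $U$ is joined to a particle along its own arc. Any two particles are joined by Delaunay edges staying within $V$ of the shortest path between them. It follows that there is an embedded disc $B\supset\bar e$, of radius $C\ell$, such that any two points of $U\cap\bar e$ are joined in $U\cap B$.

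We may assume that $e$ is not one of the $\sigma_q$. Then $U$ cuts $e$ into at most $e^{C\ell}$ open intervals. Let $J$ be one of them, and join its endpoints by a simple path in $U\cap B$. This path and $J$ bound a disc $B'\subset B$.

From a crossing with $J$, follow $F'$ into $B'$ until it first meets $J\cup U$. Suppose that it meets $J$ first. Then this strand and a subinterval of $J$ bound a smaller disc whose boundary misses $U$. Since $U$ is connected and has points outside the smaller disc, it misses that disc entirely. The disc thus contains no particle and is a bigon between two geodesics, which is impossible.

So the strand ends at a point of $F'\cap U\cap B$, and each such point is reached from at most two crossings with $J$. Summing over $J$, and including the crossings at their endpoints, gives
\[
 i(F',e)\le e^{C\ell}\sum_{q:\ \sigma_q\cap B\ne\emptyset}i(F',\sigma_q).
\]
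Take the largest term.
\end{proof}

\subsubsection*{Independence of the twists}
Let $\cH$ be the $\sigma$-field recording the lifted positions at all grid times, and the whole motion except for the angle $\vartheta$ during the encounters in $[s,t]$. The set of encounters and the event $\Omega_1$ are $\cH$-measurable.

Given the grid positions, different grid intervals are independent. Within an interval, disjoint pairs are independent. By the skew-product representation of planar Brownian motion, the increment of $\vartheta$ given the path of $\rho$ is centered Gaussian with variance $H$. The grid positions fix this increment modulo $2\pi$. Hence, given $\cH$, the twist numbers are independent, and each takes any given value with probability at most $C/K$.

On $\Omega_1$, an isolated pair stays inside a disc of radius $4\eta$ that no other particle enters, and simultaneous discs are disjoint. So the braid is determined by $\cH$ and the twist numbers, and adding $1$ to the twist number of $q$ inserts a Dehn twist about $\alpha_q$. Order the encounters by time, breaking ties by the particle labels. From \eqref{eq:dehn} and the triangle inequality we obtain the following property.
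\begin{itemize}
\item[$(*)$] Condition on $\cH$ and on all twist numbers except that of $q$. Suppose that these data determine a loop $F'$ just before $q$ and a loop $G'$ just after $q$, both intersecting $\alpha_q$. Then $d_{\alpha_q}(F',G')<20$ has probability at most $C/K$.
\end{itemize}

\subsubsection*{Gluing}
We now prove Proposition~\ref{prop:glue}. The argument is in the spirit of Gou\"ezel's pivoting \cite{Gou}. Let $f=\mu_s(F;x,R)$ and $g=\mu_t(G;x,R)$. These are $\cH$-measurable, and we may assume that both are positive. Condition on $\cH$, on the event $\Omega_1$.

Fix an integer $j\ge2$. Put $s'=s+j^2M_0$ and $t'=t-j^2M_0$, and note that $Vj^2M_0=o(R)$. We will bound the probability that $\Omega_0$ holds and the conclusion fails by $O_j(K^{-j})$. This suffices, since $j$ is arbitrary and $K\ge L^{\theta/8}$.

\emph{Step 1: the beginning of the window.}
Divide $[s,s']$ into $j$ \emph{attempts}, each consisting of $j$ intervals of length $M_0$. In the first interval of an attempt, select the first encounter $q_1$ such that
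\[
 i(F,\alpha_{q_1})\ge e^{-R/2}f
\]
and whose particles lie in $B(x,2R)$ at time $s'$. On $\Omega_0$ it exists, by Lemmas~\ref{lem:transport} and \ref{lem:fill} and by \ref{G2}. The event that a given encounter is selected depends only on the twist numbers preceding it.

Let $a$ be the particle of $q_1$ with the smaller label. For $2\le l\le j$, let $q_l$ be the first encounter of $a$ in the $l$th interval whose partner differs from that in $q_{l-1}$. It exists by \ref{E3}, and it is determined by $q_1$ and $\cH$. Put $\gamma_0=F$ and $\gamma_l=\alpha_{q_l}$. Consecutive loops intersect, by the choice of $q_1$ and \ref{T2}.

Consider the event that $q_1$ exists and $(\gamma_0,\dots,\gamma_j)$ is not twisted. It depends only on the twist numbers up to the end of the attempt. By $(*)$, its probability given those of the earlier attempts is at most $Cj/K$. So it occurs in all $j$ attempts with probability $O_j(K^{-j})$.

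Next fix an attempt. Condition on its $q_1$ and on all twist numbers other than those of $q_1,\dots,q_j$. The event
\[
 A_l=\{i(\gamma_l,G)>0\ \text{ and }\ d_{\gamma_l}(\gamma_{l-1},G)<20\}
\]
depends only on the twist numbers of $q_l,\dots,q_j$, since a twist about $\gamma_{l-1}$ fixes $\gamma_{l-1}$. Reveal these numbers in reverse order. Then $(*)$ gives $P(A_1\cap\dots\cap A_j)\le(C/K)^j$.

Outside these exceptional events, on $\Omega_0$, some attempt is twisted and one of its events $A_l$ fails. Then either $i(\gamma_l,G)=0$, or $(F,\gamma_1,\dots,\gamma_l,G)$ is twisted. Let $\mathcal A$ be the set of the at most $j^2$ encounter loops selected in all the attempts. In both cases, using Lemma~\ref{lem:chain} in the second,
\begin{equation}\label{eq:step1}
 i(F,G)\ge e^{-R/2}f\min_{\gamma\in\mathcal A}i(\gamma,G).
\end{equation}
The set $\mathcal A$, viewed at time $s'$, depends only on $\cH$ and the twist numbers in $[s,s']$.

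\emph{Step 2: the end of the window.}
Carry out the same construction for $G$ in $[t',t]$, reading the encounters in reverse order. Lemmas~\ref{lem:transport} and \ref{lem:fill} and property $(*)$ apply unchanged. This gives a set $\mathcal B$ of at most $j^2$ encounter loops. Viewed at time $t'$, it depends only on $\cH$ and the twist numbers in $[t',t]$.

Condition on the twist numbers in $[s,s']$, and let each $\gamma\in\mathcal A$ play the part that $G$ had in Step 1. On $\Omega_0$, outside an event of probability $O_j(K^{-j})$,
\begin{equation}\label{eq:step2}
 i(\gamma,G)\ge e^{-R/2}g\min_{\gamma'\in\mathcal B}i(\gamma,\gamma')\qquad\text{for all }\gamma\in\mathcal A .
\end{equation}

\emph{Step 3: the middle of the window.}
It remains to show that every $\gamma\in\mathcal A$ intersects every $\gamma'\in\mathcal B$. Condition on the twist numbers outside $[s',t']$. Let $\gamma$ surround $\{a,a'\}$ and let $\gamma'$ surround $\{b,b'\}$, with names chosen so that $a\ne b$. On $\Omega_0$, both $X_a(s')$ and $X_b(t')$ lie in $B(x,3R)$. We may therefore assume this property, which is decided by the conditioning.

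Since $t'-s'\ge R^3/2$, \ref{E2} provides $j$ particles $c\notin\{a,a',b,b'\}$, each having an encounter with $a$ and later one with $b$. Call the loops of these encounters $\beta_c$ and $\beta_c'$. Condition on all twist numbers except these $2j$.

For each $c$, forget all particles other than $a,a',b,b',c$. In the resulting surface, consecutive loops of $(\gamma,\beta_c,\beta_c',\gamma')$ intersect by \ref{T2}. Property $(*)$ holds there too, so this chain is twisted with probability at least $1-C/K$. The event depends only on the two twist numbers belonging to $c$. These events are therefore independent, and one of them occurs except with probability $O_j(K^{-j})$. When it does, Lemma~\ref{lem:chain} and \ref{T3} give $i(\gamma,\gamma')\ge1$.

A union bound over $\gamma$ and $\gamma'$, together with \eqref{eq:step1} and \eqref{eq:step2}, completes the proof. \qed

\subsection{Proof of Proposition~\ref{prop:lower}}

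Choose a loop $F$, as a function of $X(0)$, that attains the infimum in $\psi_T$ to within $1/2$. Put $\Delta=\log(|F|_T/|F|_0)$. Let $x$ be an endpoint of an edge of $\cE_0$ that $F$ crosses most often. On $\Omega_0$ we have $\mu_0(F;x,2R)\ge|F|_0/3n$.

Let $s_1=(2R)^3$, $t_k=s_k+S$ and $s_{k+1}=t_k+r^6$, so that $t_m=T$. Let $\omega_k$ be the gas block on $[s_k,t_k]$. Apply Proposition~\ref{prop:glue} to the gap preceding each block. In the first gap use the center $x$ and radius $2R$. In the others use the radius $r^2$ and every center in $x+\Z^2$ within distance $L^{2/3}$ of $x$. For $G$ take each loop $\hat\sigma'$, where $\sigma'$ is the shortest segment between a pair of particles at time $t_k$.

There are polynomially many choices, so w.o.p.\ all these inequalities hold together. By Lemma~\ref{lem:local}, every sequence $y_k=x+x_k$ whose weights are all positive, with $x_k\in\Z^2$ and $|x_0|\le R$, then satisfies
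\begin{align*}
 \mu_{t_1}(F;y_1,r^2)&\ge e^{-2R}\,\mu_0(F;x,2R)\,Z(\omega_1;y_0,y_1),\\
 \mu_{t_k}(F;y_k,r^2)&\ge e^{-r^2}\mu_{t_{k-1}}(F;y_{k-1},r^2)\,Z(\omega_k;y_{k-1},y_k),\qquad k\ge2 .
\end{align*}
Also $\mu_T(F;y_m,r^2)\le Cn|F|_T$, by \ref{T1} and \ref{T4}.

By Lemma~\ref{lem:sprinkle}, w.o.p.\ the $\omega_k$ contain independent Poisson blocks of intensity $1$. These are independent of $X(0)$, and they remain so after translation by $-x$. Only paths starting within distance $R+mS^{3/2}+S^2\le3L^{1/2}$ of $x$ matter, and this disc embeds in the torus. We have thus constructed a copy $W$ of $W(S,m,R)$, independent of $X(0)$, such that w.o.p.
\[
 \Delta\ge W-w,\qquad w=2R+2mr^2 .
\]
Let $A=\{\psi_T(X(0))<EY-w\}$. Up to a negligible error, uniformly in $y$,
\[
 P(\Delta\ge y,\ A)\ge P(A)\,P(Y-w\ge y).
\]
Both $\Delta$ and $Y$ have polynomially bounded $L^2$ norms, so we may integrate in $y$. This gives $E[\Delta;A]\ge P(A)(EY-w)-1/2$. Since $E[\Delta\mid X(0)]\le\psi_T(X(0))+1/2$, the proposition follows. \qed

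\subsection{Proof of Proposition~\ref{prop:explicit}}

We bound the length of an arc from below by a holomorphic period. This is a form of Herman's subharmonicity argument \cite{Her}. Related bounds for flat bundles appear in \cite{EKMZ,DD}.

Take $L=1$. Let $\Xi$ be an entire function, with simple zeros exactly on $\Gamma$, such that $g(z)=|\Xi(z)|e^{-\pi|z|^2/2}$ is $\Gamma$-periodic. The Weierstrass sigma function times a suitable factor $e^{bz^2}$ has this property. Let $z_1,\dots,z_n$ be lifts of the particles, and put
\[
 k=\Big\lfloor\frac{n-1}2\Big\rfloor,\qquad\beta=\frac kn<\frac12,\qquad z_*=\frac1n\sum_az_a,\qquad Q=\sum_a|z_a-z_*|^2 .
\]
Consider the multivalued function $f(z)=\Xi(z-z_*)^k\prod_a\Xi(z-z_a)^{-\beta}$. Since $\sum_a|z-z_a|^2=n|z-z_*|^2+Q$, its modulus is
\[
 |f(z)|=e^{-\pi\beta Q/2}\,\Phi(z),\qquad\Phi(z)=g(z-z_*)^k\prod_ag(z-z_a)^{-\beta},
\]
and $\Phi$ is periodic.

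Let $\sigma$ be the shortest segment from particle $1$ to particle $2$ at time $0$, and choose the lifts so that it runs from $z_1$ to $z_2$. Let $I_t=\int_\sigma f(z)\,dz$, where the arc and the branch of $f$ are carried along with the motion. This integral is a holomorphic function of $(z_1,\dots,z_n)$ on the universal cover of the space of collision-free configurations. It is not identically zero: as $z_2$ slides to $z_1$ along $\sigma$, it is generically asymptotic to a nonzero multiple of $(z_2-z_1)^{1-2\beta}$.

So $I_0\ne0$ almost surely. Given the starting points, $I_t$ is a time-changed planar Brownian motion and never vanishes. Therefore
\[
 N_t=\log|I_t|+\frac{\pi\beta}2\big(Q_t-2(n-1)t\big)
\]
is a continuous local martingale.

In the universal cover of $\Sigma_t$, the arc $\sigma$ is an edge or crosses a strip of $|\sigma|_t+1$ triangles. It can thus be deformed into a chain of at most $|\sigma|_t+2$ edges, joined by small circular arcs around particles. The circular arcs contribute nothing to the integral as they shrink, because $\beta<1$.

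Let $\Theta_t$ be the size of the smallest triple of particles, defined in \eqref{eq:Theta} below. At most two particles are within $\Theta_t/3$ of any point. Hence $\Phi(z)\le C_n\Theta_t^{-n}\max_ad(z,X_a(t))^{-2\beta}$. Since $2\beta<1$, this is integrable along edges, and
\[
 |I_t|\,e^{\pi\beta Q_t/2}\le C_n\,\Theta_t^{-n}\,(|\hat\sigma|_t+2).
\]
By \eqref{eq:triple} and the Borel--Cantelli lemma, $\log\Theta_t=o(t)$. So almost surely
\[
 N_t\le\big(\lambda_n-\pi\beta(n-1)+o(1)\big)t .
\]
A continuous local martingale cannot tend to $-\infty$. Hence $\lambda_n\ge\pi\beta(n-1)$. \qed

\appendix

\section{Supplemental proofs}\label{sec:app}

For distinct particles $a,b,c$, let
\begin{equation}\label{eq:Theta}
 \Theta^{abc}_t=\big(d(X_a(t),X_b(t))^2+d(X_a(t),X_c(t))^2\big)^{1/2},\qquad\Theta_t=\min_{a,b,c}\Theta_t^{abc}.
\end{equation}
The process $\Theta^{abc}$ is the distance from the origin of a stationary nondegenerate Brownian motion on a four-dimensional torus. For small $y$, its expected time below $2y$ during $[0,2]$ is $O(y^4)$. After reaching $y$, it spends an expected time at least $cy^2$ below $2y$. Therefore, for $L\ge1$,
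\begin{equation}\label{eq:triple}
 P\big(\min_{t\le1}\Theta_t\le y\big)\le Cn^3y^2 .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:apriori}]
Cut $[0,1]$ into \emph{slabs} of length $u^{-8}$. If $C_1$ is large, the following hold together with probability at least $1-e^{-u}$.
\begin{enumerate}[label=(\roman*)]
\item The lifted paths satisfy $|X_a(t)-X_a(s)|\le u\max(|t-s|,e^{-3u})^{1/2}$.
\item At the start of each slab, every disc of radius $1$ contains at most $u$ particles.
\item $\Theta_t\ge e^{-u}$ throughout, and $\int_0^1(\Theta_t^{abc})^{-2}dt\le u^3$ for every triple.
\item For any two lifted particles initially within distance $3u$, the argument of their difference has oscillation at most $e^{3u}$.
\end{enumerate}
Parts (i) and (ii) follow from Gaussian and binomial tail bounds. The first half of (iii) is \eqref{eq:triple}. For the second half, the expectation of $\max(\Theta_t^{abc},e^{-u})^{-2}$ is at most $C\min(e^{2u},1/t)$ from any starting point. Its integral over $[0,1]$ is $O(u)$, so Khasminskii's lemma bounds the failure probability by $Ce^{-cu^2}$ per triple.

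For (iv), all initial distances exceed $e^{-u}$ except with probability $Cn^2e^{-2u}$. By (i), the logarithm of such a distance then rises by less than $2u$. In the skew-product representation, the angle oscillates by $e^{3u}$ before such a rise with probability $O(ue^{-3u})$. There are at most $Cn^2u^2$ pairs of lifts up to translation.

\emph{Clusters.} Two intersecting discs lie in a disc whose radius is the sum of their radii. Starting from equal discs and merging repeatedly in this way produces disjoint discs.

Do this with the discs of radius $2u^{-3}$ about the particles at the start of a slab. No disc ever collects more than $u$ particles: the first to do so would have radius at most $4u^{-2}$, contradicting (ii). By (i), each particle moves by at most $u^{-3}$ in the slab, and so stays in its disc. The isotopy during the slab can therefore be supported in these \emph{cluster discs}. Summing their diameters over the slabs gives the displacement bound.

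\emph{Steps.} Fix a subinterval of a slab and a cluster. Let $w(t)$ be the minimum of $u^{-3}$ and of $\Theta_t^{abc}$ over the triples in the cluster. Divide the subinterval into steps, where a step starting at time $t$ has length $(w(t)/100u)^2$, and the last one is truncated. By (i) and (iii), particles move by at most $w(t)/100$ in a step. Each full step therefore contributes at least $cu^{-2}$ to $\int w^{-2}dt$. This integral is at most $Cu^6$ by (iii), so there are at most $Cu^8$ steps.

At the start of a step, merge the discs of radius $w(t)/50$ about the particles of the cluster. A merged disc with three or four particles would contradict the definition of $w(t)$. So the step takes place in disjoint small discs, inside the cluster disc, each containing at most two particles.

Different clusters can be reparametrized in time independently without changing the braid. We may thus perform the $k$th steps of all clusters simultaneously, as a single \emph{move}.

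\emph{The effect of a move.} An edge $e$ of the triangulation after a move has length at most $CL$. It meets the small discs in at most $Cn$ chords, some of which may end at particles. Carry it back to the configuration before the move. Only the chords change.

If the pair in a disc rotates by a total angle $\varphi$, then a chord becomes homotopic to a polygonal path with at most $C(1+|\varphi|)$ sides. Indeed, a bounded number of sides suffices for less than a full turn, or for a single particle, and each further turn adds at most two circuits around the disc. Each side crosses the triangulation at most $Cn$ times. By (iv), $|e|\le Cn^2e^{3u}$ before the move.

By \ref{T4}, the move multiplies the length of any loop by at most $e^{5u}$. The same holds for its reverse. There are at most $Cu^{16}$ moves between any two times in $[0,1]$, so $D^*\le Cu^{17}\le u^{18}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
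We first show that
\begin{equation}\label{eq:product}
 d_\alpha(F,G)\ge10\quad\Longrightarrow\quad i(F,G)\ge i(F,\alpha)\,i(\alpha,G).
\end{equation}
Let $\ell$ be the hyperbolic length of $\alpha$. Its standard collar, of half-width $w$ with $\tanh w=1/\cosh(\ell/2)$, is embedded in the surface. In the annular cover, $F$ and $G$ have $i(F,\alpha)$ and $i(G,\alpha)$ crossing lifts, and lifts of the same loop are disjoint. So each lift of $F$ crosses each lift of $G$ at least seven times.

Lift $\alpha$ to the imaginary axis in the upper half-plane. On a geodesic from a negative number to $1$, the part beyond the collar on the right has $\tanh w\le|z|\le1/\tanh w$. It therefore projects to an interval of length less than $\ell$ on the axis. Two such intervals overlap for at most two translates by multiples of $\ell$, and two geodesics in the half-plane cross at most once. So two lifts in the annulus cross at most twice on each side of the collar. They must cross inside it, which proves \eqref{eq:product}.

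Now suppose that $\gamma_0$ intersects $\gamma_l$ and $d_{\gamma_l}(\gamma_0,\gamma_{l+1})\ge10$, as is true for $l=1$. Then \eqref{eq:product} gives
\[
 i(\gamma_0,\gamma_{l+1})\ge i(\gamma_0,\gamma_l)\,i(\gamma_l,\gamma_{l+1})>0 .
\]
By \eqref{eq:beh}, $d_{\gamma_{l+1}}(\gamma_0,\gamma_l)\le4$. Hence $d_{\gamma_{l+1}}(\gamma_0,\gamma_{l+2})\ge16$ if $l+2\le j$. The lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:enc}]
By \eqref{eq:triple}, w.o.p.\ $\Theta_t\ge e^{-u}$ at all relevant times. There are $e^{O(u)}$ choices of a grid interval and a particle or pair. For each choice:
\begin{itemize}
\item the particle moves by more than $\eta$ with probability at most $Ce^{-c/\eta}$;
\item the pair starts within distance $e^{-K}$ with probability at most $Ce^{-2K}$;
\item for an isolated pair, $\log\rho$ falls by $K^2-K$ before the clock $2\int\rho^{-2}dt$ reaches $K^2$ with probability at most $Ce^{-cK^2}$.
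\end{itemize}
The last bound holds because $\log\rho$ is a standard Brownian motion in this clock. So w.o.p.\ none of these events occurs. This gives \ref{E1}. It also shows that any two particles that come within $\eta_0=e^{-K^2}$ of each other have an encounter in the current grid interval.

For \ref{E2}, in which $a=b$ is allowed, let $J_1$ and $J_2$ be the initial and final subintervals of $[v,v+M]$ of length $M/V^2$. W.o.p.\ $a$ moves by at most $\sqrt M$ during $J_1$, and so does $b$ during $J_2$. Condition on such paths of $a$ and $b$. For another particle $c$, put
\[
 N=\int_{J_1}\int_{J_2}\mathbf 1\{d(X_c(s),X_a(s))\le\eta_0,\ d(X_c(t),X_b(t))\le\eta_0\}\,dt\,ds .
\]
The heat kernel at times in $[M/2,M]$ and distances up to $4\sqrt M$ is of order $1/M$. Thus $EN$ is of order $\eta_0^4M/(L^2V^4)$. The Markov property gives
\[
 EN^2\le C\,EN\Big(\int_0^M\min(1,C\eta_0^2/t)\,dt\Big)^2\le C\eta_0^4K^4\,EN .
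\]
Hence $P(N>0)\ge cM/(L^2V^4K^4)$. These events are independent for different particles, and the expected number that occur is at least $cK^3/V^4\ge K^2$. A Chernoff bound and a union bound over $a,b,v,M$ prove \ref{E2}.

Finally, let $a,a'$ be Delaunay neighbors at time $v$. By \ref{G3}, some particle $b$ is within $2V$ of both $X_a(v)$ and $X_{a'}(v)$ at time $v+M_0$. Applying \ref{E2} to $(a,b)$ and to $(a',b)$ gives \ref{E3}.
\end{proof}

\end{document}
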